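\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Small Ball Estimates for the Fractional Stochastic Heat Equation with Colored Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=-(-\Delta)^{\alpha/2}u+\sigma(t,x,u)\dot F$ on $\T^d$ with zero initial data, where $1<\alpha\le2$ and $\dot F$ is white in time with a spatial covariance of Riesz type and order $\beta$. If $\sigma$ lies between two positive constants, we show that the probability that $|u|\le\eps$ up to time $T$ is at least $\frac14\exp(-CT\eps^{-2(\alpha+d)/(\alpha-\beta)})$ and at most $\exp(-cT\eps^{-2(\alpha+\beta)/(\alpha-\beta)})$. The proof consists of one application of It\^o's formula and one change of measure. It recovers the main theorem of J.~Chen (2025), except for the lower bound stated there when $d=1$ and $2\beta\le\alpha<1+\beta$. We show that this bound is false, and ours is its optimal replacement.
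\end{abstract}

\section{Introduction}

A stochastic heat equation with multiplicative noise has a non-Gaussian solution, so the classical theory of small deviations does not tell us how likely the solution is to stay near zero. We study this question for
\begin{equation}\label{SHE}
\partial_tu(t,x)=-(-\Delta)^{\alpha/2}u(t,x)+\sigma(t,x,u(t,x))\dot F(t,x),\qquad u(0,\cdot)\equiv0,
\end{equation}
on the torus $\T^d=\R^d/\Z^d$, where $d\ge1$ and $1<\alpha\le2$. The noise is centered and Gaussian, with covariance $\delta_0(t-s)\Lambda(x-y)$. We make two assumptions.

\begin{hypothesis}\label{hypL}
$\Lambda$ is an even, nonnegative function or finite measure. There are $\beta\in(0,\alpha)$ with $\beta\le d$, and $c_\Lambda\ge1$, such that its Fourier coefficients satisfy
\begin{equation}\label{lambda}
c_\Lambda^{-1}(1+|n|)^{\beta-d}\le\lambda(n)\le c_\Lambda(1+|n|)^{\beta-d},\qquad n\in\Z^d.
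\end{equation}
\end{hypothesis}

\begin{hypothesis}\label{hypS}
$\sigma$ is Borel measurable, and $0<\mathcal C_1\le\sigma\le\mathcal C_2<\infty$ for two constants $\mathcal C_1,\mathcal C_2$.
\end{hypothesis}

Hypothesis \ref{hypL} covers the periodic Riesz kernel of \cite{C25}, for which $\beta<d$ and $\lambda(n)$ is a multiple of $|n|^{\beta-d}$ when $n\ne0$. It also covers space-time white noise, for which $\beta=d=1$.

Let $\bar p$ be the kernel of $S_t=\exp(-t(-\Delta)^{\alpha/2})$ on $\T^d$. Throughout, $u$ is a continuous adapted field that solves \eqref{SHE} in the mild sense of Walsh \cite{W}:
\begin{equation}\label{mild}
u(t,x)=\int_{[0,t]\times\T^d}\bar p(t-r,x-y)\,\sigma(r,y,u(r,y))\,F(dr\,dy).
\end{equation}
Such a solution exists and is unique if $\sigma$ is Lipschitz in $u$, with constant $\mathcal D$ say; see \cite{D,C25}. We make no other use of the Lipschitz condition. The object of interest is
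\[
P_{\eps,T}:=P\Big(\sup_{0\le t\le T,\ x\in\T^d}|u(t,x)|\le\eps\Big).
\]

For Gaussian processes, small ball estimates are surveyed in \cite{LS}. The study of $P_{\eps,T}$ for nonlinear equations began with Athreya, Joseph and Mueller \cite{AJM}. For white noise and $\alpha=2$ they showed that $-\log P_{\eps,T}$ is of order $T\eps^{-6}$, provided $\mathcal D$ is small. H\"older semi-norms were treated in \cite{FJK}, and H\"older continuous coefficients in \cite{Han}.

Chen carried the method of \cite{AJM} over to colored noise in \cite{C24}, to \eqref{SHE} in \cite{C25}, and to compact manifolds in \cite{C26}. The last paper concerns $\alpha=2$ and small $\mathcal D$, and gives a lower bound in every dimension with exponent $2(d+2)/\min(1,2-\beta)$ in our notation. This method freezes $\sigma$ on short time intervals and controls the error by chaining. It then uses conditional Gaussian variances for the upper bound and the Gaussian correlation inequality for the lower bound. For additive noise and $\alpha=2$ on bounded domains, Hu and Lee \cite{HL} obtained the sharp exponent $2(d+2)/(2-\beta)$ from strong local nondeterminism.

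Our aim is to prove the estimates of \cite{C25} without any of these tools.

\section{Main Result}

Put
\[
\gamma=\frac{2(\alpha+d)}{\alpha-\beta},\qquad\gamma'=\frac{2(\alpha+\beta)}{\alpha-\beta}.
\]

\begin{theorem}\label{thm}
Assume Hypotheses \ref{hypL} and \ref{hypS}. There are positive constants $\mathbf C_1,\mathbf C_2$ and $\eps_0\le1$, depending only on $\mathcal C_1,\mathcal C_2,\alpha,\beta,d,c_\Lambda$, such that for $0<\eps<\eps_0$ and $T\ge1$,
\[
\frac14\exp\Big(-\frac{\mathbf C_1T}{\eps^{\gamma}}\Big)\le P_{\eps,T}\le\exp\Big(-\frac{\mathbf C_2T}{\eps^{\gamma'}}\Big).
\]
If $\sigma$ is constant, the upper bound holds with $\gamma$ in place of $\gamma'$.
\end{theorem}

Theorem 2.1 of \cite{C25} assumes in addition that $\mathcal D$ is small. For small $\eps$ and $T>1$ it asserts the following.
\begin{enumerate}
\item[(a)] If $d=1$ and $2\beta\le\alpha$, then
\[
Ce^{-C'T\eps^{-\theta}}\le P_{\eps,T}\le C''e^{-cT\eps^{-\gamma'}},\qquad\theta=\frac{4\alpha-2\beta}{\alpha-\beta}.
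\]
\item[(b)] In all other cases,
\[
0<P_{\eps,T}\le C''e^{-cT\eps^{-\theta'}},\qquad\theta'=\theta\wedge\frac{2(\alpha d+\beta)}{d(\alpha-\beta)}.
\]
\end{enumerate}

\begin{corollary}\label{cor}
Assertion (b) and the upper bound in (a) are true, with no restriction on $\mathcal D$. So is the lower bound in (a) when $\alpha-\beta\ge1$. When $\alpha-\beta<1$, the lower bound in (a) is false, already for constant $\sigma$.
\end{corollary}

\begin{proof}
Since $\theta'\le2(\alpha+\beta/d)/(\alpha-\beta)\le\gamma'$, Theorem \ref{thm} gives both upper bounds, and it also gives positivity. For $d=1$ we have $\theta-\gamma=2(\alpha-\beta-1)/(\alpha-\beta)$. If $\alpha-\beta\ge1$, then $\gamma\le\theta$ and our lower bound implies the one in (a). If $\alpha-\beta<1$, then $\gamma>\theta$. The last assertion of Theorem \ref{thm} then contradicts the lower bound in (a) as $\eps\downarrow0$.
\end{proof}

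\begin{remark}
\begin{enumerate}
\item[(a)] For example, let $d=1$, $\alpha=5/4$, $\beta=1/2$ and $\sigma\equiv1$. The true exponent is $\gamma=6$, whereas $\theta=16/3$. The argument in \cite{C25} bounds the noise term over a time step $t_1$ on boxes of side about $t_1^{(\alpha-\beta)/\alpha}$. These are much wider than the correlation length $t_1^{1/\alpha}$ exactly when $\alpha-\beta<1$.
\item[(b)] Constant coefficients show that the exponent in our lower bound cannot be improved. For white noise $\gamma=\gamma'$, so our two exponents agree for every $\sigma$. We do not claim that $\gamma'$ is optimal when $\beta<d$.
\end{enumerate}
\end{remark}

Here is the idea of the proof. The noise feeds energy into the Fourier modes of size about $\nu$ at a rate of at least $c\nu^\beta$. While $|u|\le\eps$, these modes lose energy at a rate of at most $C\nu^\alpha\eps^2$. For a suitable $\nu$ the input is the larger of the two, so $u$ can stay small only if a martingale makes a large deviation. This gives the upper bound.

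For the lower bound we add a drift to the noise. At each time scale $2^{-j}\eps^{2\alpha/(\alpha-\beta)}$, the drift pushes back whatever exceeds a threshold $b_j$, where $\sum_j b_j=\eps$. The thresholds decay more slowly than the typical fluctuations. The fine scales therefore seldom need a push, and the total cost has the order of the cost of the first scale.

Several ingredients are borrowed. The use of Girsanov's theorem with the Cauchy--Schwarz inequality follows \cite{AJM,C25}. Summable tolerances across scales appear in Talagrand's lower bound for Gaussian small balls \cite{T}. Feedback drifts are familiar from asymptotic coupling \cite{Hai}, drifts built scale by scale from \cite{BG}, and damped stochastic convolutions from \cite{CF}. We have not seen the recursion \eqref{rec} or Lemma \ref{division} used for this problem.

Section \ref{key} states the key proposition and deduces Theorem \ref{thm}. Section \ref{prelim} contains two lemmas, and Section \ref{proofs} proves the proposition. Constants $c,C$ may change from line to line. They depend only on the parameters listed in Theorem \ref{thm} and on any argument displayed in parentheses.

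\section{Key Proposition}\label{key}

Fix $T\ge1$ and $0<\eps\le1$. From now on $\sigma(t,x)$ stands for $\sigma(t,x,u(t,x))$. We set
\[
H=\frac{\alpha-\beta}{2\alpha},\qquad\kappa=\frac{\mathcal C_2}{\mathcal C_1}.
\]
Write $\|\cdot\|_{q,\tau}$ for the norm of $L^q([0,\tau]\times\T^d)$, and $\|\cdot\|_q=\|\cdot\|_{q,T}$. For $m\ge0$, $s>0$ and a bounded function $g$ of $(t,x)$, define
\[
R_mg(t)=\int_0^te^{-m(t-r)}S_{t-r}\,g(r)\,dr,\qquad K_sg(t)=S_s\Big(\frac{g(t)}{S_s\sigma(t)}\Big).
\]
The function $R_mg$ is continuous, and for $m>0$ Young's inequality gives
\begin{equation}\label{young}
\|R_mg\|_{q,\tau}\le m^{-1}\|g\|_{q,\tau}.
\end{equation}
The function $K_sg$ is a spatially smooth substitute for $g/\sigma$. We need it because a Girsanov drift for $F$ must have some regularity in $x$, while $\sigma$ may have none.

Let $m_0=b_0=0$, and for $j\ge1$ let
\[
m_j=2^j\eps^{-1/H},\qquad b_j=(2^{H/2}-1)\,2^{-jH/2}\eps,
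\]
so that $\sum_jb_j=\eps$. For $j\ge0$ put $\mu_j=m_{j+1}-m_j$, and define $s_j\in(0,1]$ by
\begin{equation}\label{sj}
C_0(m_{j+1}s_j)^{1/\alpha}=2^{-j-2},
\end{equation}
where $C_0\ge1$ is the constant of Lemma \ref{division}. Starting from $v_0=u$, define path by path
\begin{equation}\label{rec}
g_j=\operatorname{sgn}(v_j)\,(|v_j|-b_j)_+,\qquad h_j=-\mu_jK_{s_j}g_j,\qquad v_{j+1}=v_j-R_{m_{j+1}}(\mu_jv_j+\sigma h_j).
\end{equation}
Each $v_j$ is continuous and adapted, and each $h_j$ is predictable. We shall see in \eqref{vj} that $v_j$ is the stochastic convolution with damping $m_j$, after $h_0,\dots,h_{j-1}$ have been subtracted from the noise.

By \eqref{rec},
\[
v_j-v_{j+1}=\mu_jR_{m_{j+1}}(v_j-g_j)+\rho_j,\qquad\rho_j:=\mu_jR_{m_{j+1}}(g_j-\sigma K_{s_j}g_j).
\]
We have $|v_j-g_j|\le b_j$. Also $\mu_j=m_{j+1}/2$ for $j\ge1$, while $\mu_0=m_1$ and $b_0=0$. Hence \eqref{young}, \eqref{sj} and Lemma \ref{division} give, for $j\ge0$, $\tau\le T$ and $q\in\{2,\infty\}$,
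\begin{equation}\label{step}
|v_j-v_{j+1}|\le\frac{b_j}2+|\rho_j|,\qquad\|\rho_j\|_{q,\tau}\le2^{-j-2}\|g_j\|_{q,\tau}.
\end{equation}

\begin{proposition}\label{prop}
There are constants $\mathbf C_1,\mathbf C_2,\eps_0$ as in Theorem \ref{thm} for which the following hold when $0<\eps<\eps_0$ and $T\ge1$.
\begin{enumerate}
\item[(a)] $P\big(\sup_{t\le T}\|u(t)\|_{L^2(\T^d)}\le\eps\big)\le\exp(-\mathbf C_2T\eps^{-\gamma'})$. If $\sigma$ is constant, $\gamma'$ may be replaced by $\gamma$.
\item[(b)] $P(\|v_J\|_2\le1/J)\ge\frac14\exp(-\mathbf C_1T\eps^{-\gamma})$ for all sufficiently large $J$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
The upper bounds follow from (a), since $\T^d$ has volume one.

Let $G$ be the event that $\|v_J\|_2\le1/J$ for infinitely many $J$. By (b) and Fatou's lemma, $P(G)\ge\frac14\exp(-\mathbf C_1T\eps^{-\gamma})$. It remains to see that $\|u\|_\infty\le\eps$ on $G$. Since $|g_j|\le|v_j|$, \eqref{step} gives
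\[
\|v_j-v_{j+1}\|_\infty\le\frac{b_j}2+2^{-j-2}\|v_j\|_\infty.
\]
Both $b_j$ and $2^{-j-2}$ are summable. Hence $V=\sup_j\|v_j\|_\infty$ is finite, and $v_j$ converges uniformly. On $G$ the limit is zero, so $v_j=\sum_{k\ge j}(v_k-v_{k+1})$ for every $j$. Thus $V\le\eps/2+V/2$, and $\|u\|_\infty\le V\le\eps$.
\end{proof}

\section{Preliminaries}\label{prelim}

For functions on $\T^d$, define
\[
\|\phi\|_\Lambda^2=\iint\phi(x)\overline{\phi(y)}\Lambda(x-y)\,dx\,dy=\sum_n\lambda(n)|\hat\phi(n)|^2,\qquad\|\phi\|_*^2=\sum_n\frac{|\hat\phi(n)|^2}{\lambda(n)}.
\]
The first norm gives the quadratic variation of stochastic integrals: the bracket of $\int\phi\,dF$ and $\int\psi\,dF$ is $\int\langle\phi(r),\psi(r)\rangle_\Lambda\,dr$. The second is the Cameron--Martin norm.

\subsection{Heat Kernel Estimates}

The kernel $\bar p(t,\cdot)$ has Fourier coefficients $e^{-t(2\pi|n|)^\alpha}$. It is the periodization of the symmetric stable density $p(t,x)=t^{-d/\alpha}p(1,t^{-1/\alpha}x)$ on $\R^d$. This density satisfies
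\[
p(1,x)+|\nabla p(1,x)|\le C(1+|x|)^{-d-\alpha};
\]
see \cite[Lemmas 3 and 5]{BJ} for $\alpha<2$, the Gaussian case being explicit. As $\alpha>1$, both $\nabla p(1,x)$ and $|x|p(1,x)$ are integrable. Scaling and periodizing, we get
\begin{equation}\label{kernel}
\int_{\T^d}|\bar p(r,x)-\bar p(r,x-a)|\,dx\le\frac{C|a|}{r^{1/\alpha}},\qquad\int_{\T^d}|a|\,\bar p(s,a)\,da\le Cs^{1/\alpha},
\end{equation}
where $|a|$ is the distance from $a$ to $0$ in $\T^d$.

\begin{lemma}\label{division}
There is a constant $C_0\ge1$ such that, for bounded measurable $g$, $m>0$, $0<s\le1$, $\tau\le T$ and $q\in\{2,\infty\}$,
\begin{equation}\label{div1}
\|mR_m(g-\sigma K_sg)\|_{q,\tau}\le C_0(ms)^{1/\alpha}\|g\|_{q,\tau}.
\end{equation}
Moreover,
\begin{equation}\label{div2}
\|\sigma K_sg\|_{2,\tau}\le\kappa\|g\|_{2,\tau},\qquad\int_0^\tau\|K_sg(t)\|_*^2\,dt\le Cs^{-(d-\beta)/\alpha}\|g\|_{2,\tau}^2.
\end{equation}
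\end{lemma}

\begin{proof}
Fix a time and drop it from the notation. For each $y$, the function
\[
k_y(w)=\frac{\bar p(s,w-y)\,\sigma(w)}{S_s\sigma(y)}
\]
is a probability density in $w$, and it is at most $\kappa\bar p(s,w-y)$. Since $\sigma(w)K_sg(w)=\int k_y(w)g(y)\,dy$,
\[
S_r(g-\sigma K_sg)(x)=\iint\big[\bar p(r,x-y)-\bar p(r,x-w)\big]k_y(w)\,g(y)\,dw\,dy.
\]
The absolute value of this is at most $\kappa\,(\psi_r*|g|)(x)$, where
\[
\psi_r(x)=\int|\bar p(r,x)-\bar p(r,x-a)|\,\bar p(s,a)\,da.
\]
By \eqref{kernel}, $\int\psi_r\le C(s/r)^{1/\alpha}$. So $|mR_m(g-\sigma K_sg)|$ is dominated by the space-time convolution of $|g|$ with the kernel $\kappa me^{-mr}\psi_r(x)$, $r>0$. This kernel has mass at most $C\Gamma(1-1/\alpha)(ms)^{1/\alpha}$, and \eqref{div1} follows from Young's inequality.

For \eqref{div2}, use that $S_s\sigma\ge\mathcal C_1$, that $S_s$ contracts $L^2(\T^d)$, and that $e^{-2s(2\pi|n|)^\alpha}/\lambda(n)\le Cs^{-(d-\beta)/\alpha}$ by \eqref{lambda}.
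\end{proof}

\subsection{Noise Term Estimates}

For $m\ge0$ define the damped noise term
\[
N_m(t,x)=\int_{[0,t]\times\T^d}\phi_m^{t,x}(r,y)\,F(dr\,dy),\qquad\phi_m^{t,x}(r,y)=e^{-m(t-r)}\bar p(t-r,x-y)\,\sigma(r,y).
\]
Thus $N_0=u$.

\begin{lemma}\label{noise}
For $m\ge1$ and all $(t,x)$,
\begin{equation}\label{variance}
\int_0^t\|\phi_m^{t,x}(r)\|_\Lambda^2\,dr\le Cm^{-2H}.
\end{equation}
For $0\le m<m'$,
\begin{equation}\label{resolvent}
R_{m'}=R_m-(m'-m)R_{m'}R_m,\qquad N_{m'}=N_m-(m'-m)R_{m'}N_m.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda$ and $\bar p$ are nonnegative, the left side of \eqref{variance} is at most
\[
\mathcal C_2^2\int_0^\infty e^{-2mr}\|\bar p(r,\cdot)\|_\Lambda^2\,dr=\frac{\mathcal C_2^2}2\sum_n\frac{\lambda(n)}{m+(2\pi|n|)^\alpha}\le Cm^{\beta/\alpha-1}.
\]
For the last step, use \eqref{lambda} and split the sum at $|n|=m^{1/\alpha}$.

The identities \eqref{resolvent} follow from the semigroup property, the ordinary and stochastic Fubini theorems, and
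\[
(m'-m)\int_r^te^{-m'(t-\tau)}e^{-m(\tau-r)}\,d\tau=e^{-m(t-r)}-e^{-m'(t-r)}.\qedhere
\]
\end{proof}

Taking $m=0$ in \eqref{resolvent} shows that every $N_{m'}$ has a continuous version, which we use. Induction on $j$ in \eqref{rec}, using \eqref{resolvent}, now gives
\begin{equation}\label{vj}
v_j=N_{m_j}-R_{m_j}\Big(\sigma\sum_{k<j}h_k\Big).
\end{equation}

\section{Proof of Proposition \ref{prop}}\label{proofs}

\subsection*{Proof of Proposition \ref{prop}(a)}

Let $\chi_n(x)=e^{2\pi in\cdot x}$. By \eqref{mild}, the Fourier coefficients of $u$ satisfy
\[
d\hat u(t,n)=-(2\pi|n|)^\alpha\hat u(t,n)\,dt+\int_{\T^d}\sigma(t,x)\chi_{-n}(x)\,F(dt\,dx).
\]
For $\nu\ge1$ let $I=\{n\in\Z^d:\nu\le|n|\le2\nu\}$, and let $w=\sum_{n\in I}\hat u(\cdot,n)\chi_n$, which is real. It\^o's formula gives
\begin{equation}\label{energy}
\|w(T)\|_{L^2}^2=2M_T+\int_0^T\sum_{n\in I}\Big(\|\sigma(t)\chi_{-n}\|_\Lambda^2-2(2\pi|n|)^\alpha|\hat u(t,n)|^2\Big)dt,
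\end{equation}
where $M_t=\int_{[0,t]\times\T^d}\sigma w\,dF$. The Fourier coefficient of $\sigma(t)\chi_{-n}$ at $-n$ is $\int\sigma(t,x)\,dx\ge\mathcal C_1$. Hence, for some constant $a>0$,
\[
\sum_{n\in I}\|\sigma(t)\chi_{-n}\|_\Lambda^2\ge\mathcal C_1^2\sum_{n\in I}\lambda(n)\ge4a\nu^\beta.
\]

Choose $\nu$ so that $(4\pi\nu)^\alpha\eps^2=a\nu^\beta$. Then $\nu$ is a constant multiple of $\eps^{-2/(\alpha-\beta)}$, and $\nu\ge1$ if $\eps_0$ is small. In particular $\eps^2\le a\nu^\beta T$. On the event in (a) we have $\|w(t)\|_{L^2}\le\eps$ for $t\le T$, so \eqref{energy} yields $\eps^2\ge2M_T+2a\nu^\beta T$. On that event, therefore,
\[
M_T\le-\tfrac12a\nu^\beta T,\qquad\langle M\rangle_T=\int_0^T\|\sigma(t)w(t)\|_\Lambda^2\,dt\le\mathcal C_2^2\lambda^*\eps^2T.
\]
Here $\lambda^*=\sup_n\lambda(n)\le C$ in general. If $\sigma$ is constant, then $\sigma w$ has its spectrum in $I$, and we may take $\lambda^*=\max_{n\in I}\lambda(n)\le C\nu^{\beta-d}$.

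For $\xi,\eta>0$, Markov's inequality for the supermartingale $\exp(-\frac\xi\eta M-\frac{\xi^2}{2\eta^2}\langle M\rangle)$ gives
\[
P(M_T\le-\xi,\ \langle M\rangle_T\le\eta)\le e^{-\xi^2/(2\eta)}.
\]
The probability in (a) is thus at most $\exp(-cT\nu^{2\beta}/(\lambda^*\eps^2))$. Finally, $\nu^{2\beta}\eps^{-2}$ is a constant multiple of $\eps^{-\gamma'}$, and $\nu^{\beta+d}\eps^{-2}$ is a constant multiple of $\eps^{-\gamma}$. \qed

\subsection*{Proof of Proposition \ref{prop}(b)}

\emph{Step 1: the change of measure.} Fix $J\ge1$ and a number $L>0$, to be chosen in Step 3. Put
\[
h=\sum_{j<J}h_j,\qquad\zeta=T\wedge\inf\Big\{t:\int_0^t\|h(r)\|_*^2\,dr\ge L\Big\}.
\]
Define $f$ by $\hat f(t,n)=\hat h(t,n)/\lambda(n)$, so that $\Lambda*f=h$ and $\|f(t)\|_\Lambda=\|h(t)\|_*$. The martingale $Y_t=\int_{[0,t\wedge\zeta]\times\T^d}f\,dF$ satisfies
\[
\langle Y\rangle_T=\int_0^\zeta\|h(t)\|_*^2\,dt\le L,
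\]
with equality on $\{\zeta<T\}$. By Novikov's criterion, $dQ=\exp(Y_T-\frac12\langle Y\rangle_T)\,dP$ is a probability measure equivalent to $P$. Moreover,
\begin{equation}\label{density}
\E\big[(dQ/dP)^2\big]=\E\big[e^{2Y_T-2\langle Y\rangle_T}e^{\langle Y\rangle_T}\big]\le e^L.
\end{equation}

Girsanov's theorem \cite[Chapter VIII]{RY} says that if $X$ is a continuous local $P$-martingale, then $X-\langle X,Y\rangle$ is a local $Q$-martingale with the same quadratic variation. For $X=\int\phi\,dF$ we have $d\langle X,Y\rangle_r=1_{r\le\zeta}\int\phi(r,y)h(r,y)\,dy\,dr$. Define
\[
z_j=N_{m_j}-R_{m_j}(\sigma h1_{[0,\zeta]}).
\]
Taking $\phi=\phi_{m_j}^{t,x}$ shows that $z_j(t,x)$ is the terminal value of a continuous $Q$-martingale. For $j\ge1$ its quadratic variation is at most $Cm_j^{-2H}=C(\eps2^{-jH})^2$, by \eqref{variance}. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{moments}
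\E_Q|z_j(t,x)|^\ell\le C(\ell)\,(\eps2^{-jH})^\ell,\qquad j\ge1,\ \ell\ge2.
\end{equation}
By \eqref{vj}, on $[0,\zeta]\times\T^d$ we have
\begin{equation}\label{vz}
v_j=z_j+R_{m_j}\Big(\sigma\sum_{j\le k<J}h_k\Big),\qquad j\le J.
\end{equation}

\emph{Step 2: the excesses $g_j$ decay quickly.} Let $0\le j<J$. By \eqref{step},
\[
|g_j|\le(|v_{j+1}|-b_j/2)_++|\rho_j|,\qquad\|\rho_j\|_{2,\zeta}\le\tfrac12\|g_j\|_{2,\zeta}.
\]
By \eqref{young} and \eqref{div2}, $\|R_{m_{j+1}}(\sigma h_k)\|_{2,\zeta}\le\kappa2^{k-j}\|g_k\|_{2,\zeta}$. Inserting \eqref{vz} for $v_{j+1}$, we obtain
\begin{equation}\label{induct}
\|g_j\|_{2,\zeta}\le2\big\|(|z_{j+1}|-b_j/2)_+\big\|_2+2\kappa\sum_{j<k<J}2^{k-j}\|g_k\|_{2,\zeta}.
\end{equation}

Let $B=2^{d+2}+8\kappa$, and fix $\ell\ge1$ with $2^{H\ell}\ge B^2$. For $j\ge1$, the inequality $(|z|-b)_+^2\le|z|^{2+2\ell}b^{-2\ell}$ and \eqref{moments} give
\[
\E_Q\big\|(|z_{j+1}|-b_j/2)_+\big\|_2^2\le CT\eps^22^{-jH\ell}\le CT\eps^2B^{-2j}.
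\]
For $j=0$ the same bound is immediate from \eqref{moments}. Write the right side as $A^2B^{-2j}$, with $A=C\eps\sqrt T$, and set $a_j=(\E_Q\|g_j\|_{2,\zeta}^2)^{1/2}$. By \eqref{induct} and Minkowski's inequality,
\[
a_j\le2AB^{-j}+2\kappa\sum_{j<k<J}2^{k-j}a_k.
\]
Since $2\kappa\sum_{i\ge1}(2/B)^i=4\kappa/(B-2)\le\frac12$, downward induction from $j=J-1$ gives
\begin{equation}\label{aj}
a_j\le4AB^{-j},\qquad0\le j<J.
\end{equation}

\emph{Step 3: the cost of the drift.} By \eqref{sj} and the identity $(2+\frac{d-\beta}\alpha)/H=2+\gamma$,
\[
\mu_j^2s_j^{-(d-\beta)/\alpha}\le Cm_{j+1}^{2+(d-\beta)/\alpha}\,2^{j(d-\beta)}\le C4^{j(d+1)}\eps^{-2-\gamma}.
\]
So \eqref{div2}, Minkowski's inequality and \eqref{aj} yield
\[
\big(\E_Q\langle Y\rangle_T\big)^{1/2}\le C\eps^{-1-\gamma/2}\sum_{j<J}2^{j(d+1)}a_j\le C_*\sqrt T\,\eps^{-\gamma/2},
\]
where $C_*$ depends on neither $J$ nor $L$. Choose $L=4C_*^2T\eps^{-\gamma}$. Markov's inequality then gives $Q(\zeta<T)\le\frac14$.

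On $\{\zeta=T\}$ we have $v_J=z_J$, by \eqref{vz}. By \eqref{moments}, $Q(\|z_J\|_2>1/J)\le CTJ^22^{-2JH}$, which is at most $\frac14$ for large $J$. For such $J$, the Cauchy--Schwarz inequality and \eqref{density} give
\[
\tfrac12\le Q(\|v_J\|_2\le1/J)\le e^{L/2}\,P(\|v_J\|_2\le1/J)^{1/2}.
\]
This is (b), with $\mathbf C_1=4C_*^2$. \qed

\begin{thebibliography}{99}

\bibitem{AJM} S. Athreya, M. Joseph and C. Mueller, Small ball probabilities and a support theorem for the stochastic heat equation, \emph{Ann. Probab.} 49 (2021), 2548--2572.

\bibitem{BG} N. Barashkov and M. Gubinelli, A variational method for $\Phi^4_3$, \emph{Duke Math. J.} 169 (2020), 3339--3415.

\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, \emph{Comm. Math. Phys.} 271 (2007), 179--198.

\bibitem{C24} J. Chen, Small ball probabilities for the stochastic heat equation with colored noise, \emph{Stochastic Process. Appl.} 177 (2024), Paper No. 104455.

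\bibitem{C25} J. Chen, Small ball probabilities for the fractional stochastic heat equation driven by a colored noise, \emph{Electron. J. Probab.} 30 (2025), Paper No. 35; arXiv:2207.13781.

\bibitem{C26} J. Chen, Small ball probabilities for the stochastic heat equation on compact manifolds, arXiv:2601.20794 (2026).

\bibitem{CF} H. Crauel and F. Flandoli, Attractors for random dynamical systems, \emph{Probab. Theory Related Fields} 100 (1994), 365--393.

\bibitem{D} R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999), Paper No. 6.

\bibitem{FJK} M. Foondun, M. Joseph and K. Kim, Small ball probability estimates for the H\"older semi-norm of the stochastic heat equation, arXiv:2108.00881 (2021).

\bibitem{Hai} M. Hairer, Exponential mixing properties of stochastic PDEs through asymptotic coupling, \emph{Probab. Theory Related Fields} 124 (2002), 345--380.

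\bibitem{Han} Y. Han, A support theorem for parabolic stochastic PDEs with nondegenerate H\"older diffusion coefficients, arXiv:2302.00502 (2023).

\bibitem{HL} J. Hu and C. Y. Lee, Sharp regularity and small ball probabilities for the stochastic heat equation on bounded domains, arXiv:2609.08718 (2026).

\bibitem{LS} W. V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities and applications, in \emph{Handbook of Statistics} 19, North-Holland, 2001, 533--597.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{T} M. Talagrand, New Gaussian estimates for enlarged balls, \emph{Geom. Funct. Anal.} 3 (1993), 502--526.

\bibitem{W} J. B. Walsh, An introduction to stochastic partial differential equations, in \emph{Lecture Notes in Math.} 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
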